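\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{{\mathbb Z}}\newcommand{\R}{{\mathbb R}}\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}\newcommand{\cI}{{\mathcal I}}\newcommand{\cR}{{\mathcal R}}
\newcommand{\fQ}{{\mathfrak Q}}\newcommand{\eps}{\varepsilon}
\newcommand{\Tor}{\operatorname{Tor}}\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Res}{\operatorname{Res}}\newcommand{\sign}{\operatorname{sign}}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}
\title{Refined elliptic invariants of toric surfaces as mapping degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Itenberg and Shustin that a signed count of real elliptic curves tangent to the toric boundary, refined by the quantum index, is independent of the constraints. The count is identified with the degree of an explicit map on a space of annuli. The same construction yields their tropical formula.
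\end{abstract}

{\bf MSC-2020 classification:} Primary 14N10, Secondary 14P25, 14T90

\section{Introduction}

G.~Mikhalkin \cite{Mi} attached a {\it quantum index} to each half of a separating real curve that meets the toric boundary at real points. He proved that a signed count of rational curves with a given quantum index is invariant. I.~Itenberg and E.~Shustin \cite{IS1} obtained such invariants in genus one.

Their proof lists the codimension one degenerations of stable maps: singular branches, collisions of tangency points, reducible and rational limits, and multiple covers. Each wall is then crossed with the help of deformation theory of singularities, vanishing theorems, tropical modifications and patchworking. The later treatment \cite{IS2}, which includes plane curves of genus two, also proceeds wall by wall. We know of no other proof.

Our {\bf first main result} is a simpler proof of this invariance theorem \cite[Theorem 2.11]{IS1}, for all even degrees and all admissible quadrants (Theorem \ref{main}). By Abel's theorem, the halves of the curves form an explicit oriented manifold $X$. A residue computation and Stokes' formula show that the Welschinger sign is, up to a function of the quantum index, the Jacobian sign of the evaluation map on $X$. Thus singular branches and multiple covers need no study. At infinity of $X$ two cancellations suffice. One reflects a single marked point; the other uses the fact that two closed plane curves have intersection number zero. The rational case is not used.

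The {\bf second main result} is a short derivation, from the same lemmas, of the tropical formula \cite[Theorem 4.28]{IS1} (Theorem \ref{trop}).

Several ingredients have precedents. Welschinger signs were interpreted through orientations of spaces of discs by Solomon \cite{So}. Blomme \cite{Bl} defined refined counts of rational curves by a Jacobian sign. The signature computation in Lemma \ref{jac} is Hermite's method; see \cite{SV} for a version on Riemann surfaces. Identity (\ref{N}) is a variant of Mikhalkin's formula for the quantum index and appears in \cite[Section 2.2]{IS3}; we include a direct proof. The cancellation by an intersection number goes back to \cite{Mi} and is also used in \cite{IS1}. Degenerating differentials were applied to tropical correspondence by Lang \cite{La}.

Section \ref{s2} states the theorem and identifies the sign. Section \ref{s3} describes $X$ at infinity and completes the proof. Section \ref{s4} contains the tropical formula.

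\section{Real refined invariants in genus one}\label{s2}

\subsection{Preparation}

Let $\Delta=(a_1,\dots,a_n)$ be nonzero vectors of $2\Z^2$ that span $\R^2$ and have sum zero. Write $a_j=2k_j\nu_j$ with $\nu_j$ primitive and $k_j>0$. Let $P$ be the lattice polygon with outer normals $\nu_j$, in which $a_j$ contributes $2k_j$ to the lattice length of its side, and let $\Tor(P)$ be its toric surface. Denote by $\cA$ the area of $P$ and by $\cI$ the number of interior lattice points of $\frac12P$. By Pick's formula,
\begin{equation}\label{pick}
\cI=\tfrac14\cA-\tfrac12\sum k_j+1 .
\end{equation}

Fix a nonzero parity $\alpha\in(\Z/2)^2$, and let $\fQ$ be the open quadrant containing $((-1)^{\alpha_1},(-1)^{\alpha_2})$. Its closure shares the side with normal $\nu_j$ with the positive quadrant exactly when $\nu_j\equiv\alpha$. We call such an index $j$ {\it mobile}. The admissible quadrant condition of \cite{IS1}, assumed throughout, allows at most one shared side:
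\begin{center}
(AQC)\qquad all mobile indices, if any, have the same normal $\nu_j=\nu$.
\end{center}

A {\it constraint} consists of a point $w_0\in\fQ$ and points $w_1,\dots,w_n$ on the open sides of the positive quadrant with normals $\nu_1,\dots,\nu_n$, subject to the Menelaus condition. Put $\Log(z_1,z_2)=(\log|z_1|,\log|z_2|)$. The point $w_j$ is determined by its {\it moment} $b_j$, the limit of $a_j\wedge\Log$ at $w_j$. The Menelaus condition, which every curve satisfies by Weil reciprocity, reads $\sum b_j=0$. Using the action of $\R_{>0}^2$, we always take $\Log w_0=0$. A constraint is then a point of the vector space
$$B=\{b\in\R^n:\ b_1+\dots+b_n=0\},$$
which we orient once and for all. We write $a_I=\sum_{i\in I}a_i$ and $b_I=\sum_{i\in I}b_i$.

\subsection{Refined elliptic invariants}

Consider real maps $\Phi:E\to\Tor(P)$, where $E$ is a smooth elliptic curve with distinct real points $p_0,\dots,p_n$, such that
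\begin{itemize}
\item $\Phi(p_j)=w_j$ for $j=0,\dots,n$;
\item the toric boundary pulls back to $\sum_{j\ge1}2k_jp_j$;
\item some oval $O_0$ of $E$ is mapped to the closed positive quadrant.
\end{itemize}
The multiplicities are even, so each oval stays in one closed quadrant. Hence $p_0$ lies on a second oval $O_1$, and a point $p_j$, $j\ge1$, can lie on $O_1$ only if $j$ is mobile. The ovals cut $E$ into two annuli. An {\it oriented curve} $\xi$ is such a map together with one of these annuli, $E_+$. The ovals are oriented as $\partial E_+$.

Put $U=\log\Phi=u+i\theta$. The {\it quantum index} and, when $\Phi$ is an immersion and the $w_j$ are distinct, the {\it Welschinger sign} of $\xi$ are
$$\kappa(\xi)=\frac1{\pi^2}\int_{E_+}du_1\wedge du_2,\qquad
W_1(\xi)=(-1)^{e_++h_\fQ}\prod_{k_j\ \mathrm{even}}\eps_j .$$
Here $e_+$ counts elliptic nodes in the positive quadrant and $h_\fQ$ counts hyperbolic nodes in $\fQ$, after a real nodal equigeneric deformation of the singular points of $\Phi(E)$. The sign $\eps_j$ is $+1$ if the curve passes through $w_j$ in the counterclockwise direction of the boundary of the positive quadrant, that is, with $a_j\wedge u$ increasing. Otherwise it is $-1$. Let $W_1^\kappa(\Delta,b)$ be the sum of $W_1(\xi)$ over the oriented curves of quantum index $\kappa$ matching $b$.

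We call $b$ {\it generic} if
\begin{enumerate}
\item[(G1)] the points $w_j$ are distinct and all maps $\Phi$ matching $b$ are immersions;
\item[(G2)] $b$ is not a limit of constraints matched by curves whose pointed domains degenerate.
\end{enumerate}
Under (G1) the maps are birational onto their images, since $p_j$ is the only preimage of $w_j$.

\begin{theorem}[Itenberg--Shustin]\label{main}
Assume {\rm (AQC)}. Generic constraints form an open subset of full measure in $B$, and each is matched by finitely many oriented curves. For every $\kappa$, the number $W_1^\kappa(\Delta,b)$ is the same for all generic $b$.
\end{theorem}

The proof ends in Section \ref{s-proof}.

\subsection{The space of annuli}

There is a unique presentation
$$E=\C/(L\Z+2\pi i\Z),\qquad E_+=\{0\le\im z\le\pi\},\qquad p_0=\pi i,\qquad L>0 .$$
Put $x_j=\re p_j$, and let $n_1$ be the number of points $p_1,\dots,p_n$ on $O_1=\{\im z=\pi\}$. Let $\cR$ be the $(n+1)$-manifold of such annuli with distinct marked boundary points, the non-mobile $p_j$ lying on $O_0$. Orient $\cR$ by
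\begin{equation}\label{orient}
(-1)^{n_1}\,dx_1\wedge\dots\wedge dx_n\wedge dL .
\end{equation}
In other words, each $p_j$ contributes the orientation of $\partial E_+$.

Choose a circle $\re z=x_*$ without marked points, and take $x_j\in(x_*,x_*+L)$. Write $\bar g$ for the mean of a function $g$ over this circle. For $m\in\R^2$ there is a unique $\C^2$-valued elliptic function $f$ with $\bar f=m$ whose poles are simple poles at $p_1,\dots,p_n$ with residues $-a_j$. It is real. Its mean over the circle $\re z=x$ drops by $a_j$ as $x$ passes $x_j$. Averaging over $\im z$, we get
\begin{equation}\label{A}
A:=\re\int_z^{z+L}f\,dz=Lm+\sum x_ja_j .
\end{equation}
The imaginary part of $\int f\,dz$ jumps by elements of $2\pi\Z^2$ along the ovals and changes by $\pi m$ from $O_0$ to $O_1$. Hence $f=U'$ for an oriented curve if and only if $m\equiv\alpha$ and $A=0$. The curve is then unique, since $u(p_0)=0$. So the oriented curves form the closed submanifold
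$$X=\Big\{L^{-1}\sum x_ja_j\in\alpha+2\Z^2\Big\}\subset\cR,\qquad\dim X=n-1 .$$
We orient $X$ by (\ref{orient}) and the coorientation given by $A$. The moments $\mu_j=(a_j\wedge u)(p_j)$ define a smooth map
$$\mu:X\to B,$$
and the oriented curves matching $b$ are the points of $\mu^{-1}(b)$.

The function $\kappa$ is locally constant on $X$. Indeed, $dU_1\wedge dU_2=0$ gives $du_1\wedge du_2=d\theta_1\wedge d\theta_2$. So $\pi^2\kappa$ is the area of the chain $\theta(E_+)$ in the torus $(\R/2\pi\Z)^2$. The boundary of this chain stays in a fixed finite union of closed geodesics, and so the area does not change under deformation.

\subsection{The Welschinger sign as a local degree}

Near $p_j$ write
$$U=-a_j\log\zeta+R(\zeta),\qquad\zeta=z-p_j,\qquad\varphi_j=a_j\wedge R'(0).$$
The map $\Phi$ is an immersion if and only if $f$ has no zeros and all $\varphi_j$ are nonzero. Let $\rho_0,\rho_1$ be the degrees of the logarithmic Gauss map $[f_1:f_2]$ from $O_0,O_1$ to $\R P^1$, oriented counterclockwise. Put $\rho=\rho_0+\rho_1$.

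\begin{lemma}\label{jac}
(1) A point of $X$ is regular for $\mu$ if and only if $f$ has no zeros.

(2) On the set of regular points, $0$ is a regular value of each $\varphi_j$.

(3) At a regular point, $\sign\det d\mu=\pm(-1)^{(n+\rho)/2}$, where $\pm$ is the same at all points.
\end{lemma}

{\bf Proof.} Let $H$ be the space of real elliptic functions with at most simple poles at $p_1,\dots,p_n$ and no other poles. The residues and the mean $\bar g$ identify $H$ with $B\times\R$. The residues alone identify $H_0=\{g\in H:g(p_0)=0\}$ with $B$.

For $\tau=(\dot x,\dot L)\in TX$, let $\dot U$ be the variation of $U$ at fixed $z$. It is meromorphic on $\C/2\pi i\Z$ and satisfies
$$\dot U(p_0)=0,\qquad\dot U(z+L)=\dot U(z)-\dot Lf(z),\qquad\dot U=-\dot x_jf+\dot R\ \text{ near }p_j .$$
Hence $g_\tau=\dot U\wedge f$ lies in $H_0$, and $\Res_{p_j}g_\tau=a_j\wedge\dot R(0)=d\mu_j(\tau)$. Thus $d\mu$ is the map $\tau\mapsto g_\tau$. For $\tau_0=(1,\dots,1,0)\in TX$ we have $\dot U=f(p_0)-f$, and so $g_{\tau_0}=f(p_0)\wedge f$.

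\smallskip
(1) Suppose $f$ has no zeros and $g_\tau=0$. Then $\dot U=\psi f$, where $\psi$ is holomorphic on the cylinder and
$$\psi(z+L)=\psi(z)-\dot L,\qquad\psi(p_j)=-\dot x_j,\qquad\psi(p_0)=0 .$$
The function $\psi'$ is elliptic, hence constant. As $\psi$ has period $2\pi i$, we get $\psi=0$ and $\tau=0$.

Conversely, at a regular point $g_{\tau_0}\ne0$, so there is $c\in\R^2$ with $c\wedge f(p_0)=1$. Then $1-c\wedge f\in H_0$ equals some $g_\tau$, that is,
\begin{equation}\label{one}
(\dot U+c)\wedge f=1 .
\end{equation}
So $f$ has no zeros.

\smallskip
(2) The polar and constant terms of (\ref{one}) at $p_j$ give
$$a_j\wedge(\dot R(0)+c)=0,\qquad(\dot R(0)+c)\wedge R'(0)+\dot\varphi_j=1 .$$
If $\varphi_j=0$, then both $\dot R(0)+c$ and $R'(0)$ are parallel to $a_j$, and hence $\dot\varphi_j=1$.

\smallskip
(3) We ignore signs that are the same at all points. The formula
$$\langle\tau,g\rangle=\sum\dot x_j\Res_{p_j}g-\dot L\,\bar g$$
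defines a fixed perfect pairing of $\R^{n+1}/\R\tau_0$ with $H=B\times\R$. By (\ref{A}), $\langle\tau,f\rangle=-dA(\tau)$.

Take a positive basis $\tau_0,\dots,\tau_{n-2}$ of $TX$ and vectors $\tau',\tau''$ that $dA$ maps to the standard basis. Put $g_k=g_{\tau_k}$. The sign of $\det d\mu$ is the orientation of the basis $g_0,\dots,g_{n-2},1$ of $H$. By (\ref{one}) we may replace $1$ by $c\wedge f$. Since $c\wedge f(p_0)=1$, we may then replace the pair $g_0,\,c\wedge f$ by $f_1,f_2$. The basis $\tau_1,\dots,\tau_{n-2},\tau',\tau''$ of $\R^{n+1}/\R\tau_0$ has orientation $(-1)^{n_1}$. The matrix pairing these two bases is block triangular, so
\begin{equation}\label{gram}
\sign\det d\mu=\pm(-1)^{n_1}\sign\det\big(\langle\tau_k,g_l\rangle\big)_{k,l=1}^{n-2}.
\end{equation}

After a generic rotation of $\R^2$, the function $f_1$ has $n$ poles and a set $Z$ of $n$ simple zeros. Apply the residue theorem to $g\,\dot U_1\,dz/f_1$ on the cylinder $x_*\le\re z\le x_*+L$, with $x_*$ generic. The boundary contributes $-\dot L\bar g$, and the residue at $p_j$ is $-\dot x_j\Res_{p_j}g$. On $Z$ we have $\dot U_1=g_\tau/f_2$. Therefore
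$$\langle\tau,g\rangle=Q(g_\tau,g),\qquad\text{where}\quad Q(g,\tilde g)=\sum_{z\in Z}\frac{g(z)\tilde g(z)}{f_1'(z)f_2(z)} .$$
Regard $Q$ as a nondegenerate form on the real $n$-dimensional space of conjugation-equivariant functions on $Z$. By (\ref{gram}), the restrictions of $g_1,\dots,g_{n-2}$ span a nondegenerate subspace of codimension two. Its orthogonal complement contains $f_2|_Z\ne0$, which is isotropic by the residue theorem for $f_2\,dz/f_1$. So this complement is a hyperbolic plane, and the determinant on the right of (\ref{gram}) has the sign of $-\det Q$.

A pair of conjugate zeros contributes nothing to the signature of $Q$. A real zero contributes $+1$ if $f$ turns clockwise there as $\re z$ grows, and $-1$ otherwise. Since $O_1$ is oriented by decreasing $\re z$, the signature is $\rho_1-\rho_0$. Thus $\sign\det Q=(-1)^{(n+\rho_0-\rho_1)/2}$. Finally, $\rho_1\equiv n_1\pmod2$, because the total number of zeros and poles of $f_1$ on $O_1$ is even.
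\proofend

\begin{lemma}\label{sign}
If $\Phi$ is an immersion and the points $w_j$ are distinct, then $(\cA-\kappa)/4$ is an integer and
$$(-1)^{\cI+(\cA-\kappa)/4}\,W_1(\xi)=(-1)^{(n+\rho)/2}.$$
\end{lemma}

{\bf Proof.} The zeros of $\theta:\operatorname{Int}E_+\to(\R/2\pi\Z)^2$ lie over singular points of $\Phi(E)$ in the positive quadrant. Let $N$ be the sum of their indices. It is preserved by a small deformation of the branches, and each elliptic node contributes $\pm1$. Hence $N\equiv e_+\pmod 2$.

On the torus punctured at $0$, take a $1$-form $\eta$ that is invariant under $\theta\mapsto-\theta$, satisfies $d\eta=-d\theta_1\wedge d\theta_2/4\pi^2$, and differs near $0$ from $\frac1{2\pi}d\arg(\theta_1+i\theta_2)$ by a smooth form. The conjugate differential of the Green function will do. Stokes' formula on $E_\delta=\{\delta\le\im z\le\pi-\delta\}$ gives
$$N=\frac\kappa4+\lim_{\delta\to0}\int_{\partial E_\delta}\theta^*\eta .$$
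By symmetry, $\eta$ has integral zero along every closed geodesic through $0$. So only the turning of $\theta$ near $0$ survives in the limit.

Along $O_0$, away from the marked points, $\theta=\delta f+O(\delta^3)$. This contributes $\rho_0/2$. Along $O_1$, away from the marked points, $\theta$ is close to $\pi\alpha\ne0$ and contributes nothing. Near $p_j$, the point $\theta=-a_j\arg\zeta+\im R(\zeta)$ runs $k_j$ times along the closed geodesic through $0$ with direction $\nu_j$. It keeps to the left of this geodesic if $\eps_j=1$, and to the right otherwise. On the way it passes $0$ exactly $k_j-1$ times if $p_j\in O_0$, and $k_j$ times if $p_j\in O_1$. Each passage contributes $-\eps_j/2$. Thus
\begin{equation}\label{N}
N=\frac\kappa4+\frac{\rho_0}2-\frac12\sum_{j=1}^n\eps_j(k_j-1)-\frac12\sum_{p_j\in O_1}\eps_j .
\end{equation}

Truncate the two tentacles of $u(O_1)$ at each $p_j\in O_1$, $j\ge1$, and join them by a half-turn. The resulting closed immersed curve has rotation number
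$$N'=\frac{\rho_1}2+\frac12\sum_{p_j\in O_1}\eps_j .$$
By Whitney's theorem \cite{Wh}, the rotation number of a generic closed plane curve and its number of crossings have opposite parities. So $N'\equiv h_\fQ+1\pmod2$. Hence $W_1(\xi)$ is $-1$ raised to the integer
$$N+N'+1-\sum_{\eps_j=-1}(k_j-1)=\frac\kappa4+\frac{n+\rho}2-\frac12\sum k_j+1 .$$
Now use (\ref{pick}) and the congruence $\rho\equiv n\pmod2$.
\proofend

The integrality statement recovers \cite[Theorem 2.13]{IS1}. By the two lemmas, $W_1^\kappa(\Delta,b)$ is, up to a sign independent of $b$, the sum of the local degrees of $\mu$ over $b$ on the open and closed subset $X_\kappa\subset X$ of curves of quantum index $\kappa$. It remains to deal with the fact that $\mu$ need not be proper.

\section{Degenerations of annuli}\label{s3}

\subsection{Moments near a nodal surface}

We use the Deligne--Mumford theorem in its bordered form \cite[Section 4]{Liu}. A divergent sequence in $\cR$ has a subsequence converging to a stable nodal bordered surface $\Sigma$, and all nearby annuli are obtained from $\Sigma$ by deforming its components and plumbing its nodes. The surface $\Sigma$ consists of a {\it core} with trees of discs attached along $O_0$ or $O_1$. There are three types.
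\begin{enumerate}
\item[(I)] The core is an annulus.
\item[(II)] The core is a cycle of discs joined at boundary points.
\item[(III)] The middle circle is pinched to an interior node. Here we call the adjacent disc on the side of $O_0$ the core. Everything beyond the node is regarded as a tree attached along $O_1$.
\end{enumerate}
The plumbing coordinates $(y,s)$ consist of the moduli $y$ of the components and a real parameter $s_e$ for each node $e$. On the double of $\Sigma$, a boundary node is smoothed by $\zeta\zeta'=s_e$. The interior node is smoothed by $\zeta\zeta'=s_e^2e^{i\phi}$, and we include $\phi$ in $y$. The annuli near $\Sigma$ fill one orthant in the variables $s_e$. Put $\ell_e=-\log|s_e|$.

Let $\Gamma$ be the dual graph of $\Sigma$, with edge set $\Gamma^1$, and let $v_j$ be the vertex carrying $p_j$. To every special point $q$ of a component we assign a vector $m_q$:
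\begin{itemize}
\item $m_{p_0}=0$, and $m_{p_j}=a_j$ for $j\ge1$;
\item at a separating node, $m_q$ is the sum of the $a_j$ lying beyond the node;
\item at a node of the cycle, $-2\pi i\,m_q$ is the period of $\omega=f\,dz$ around $q$; thus $m_q\equiv\alpha$.
\end{itemize}
At each vertex these vectors sum to zero. For an edge $e$ oriented away from $q$, put $m_e=m_q$. On $X$ the integer vector $m$ in (\ref{A}) is bounded. So, along a subsequence, $m$ and all $m_q$ are constant, and we regard them as part of $\Sigma$. A component is {\it flat} if its vectors lie on one line.

\begin{lemma}\label{exp}
Near $\Sigma$, the manifold $X$ is given by $A=0$, where in type {\rm (III)} we divide $A$ by $L$. The map $\mu$ extends off $X$ so that
\begin{equation}\label{G}
(\mu,A)=M\ell+G(y,s),
\end{equation}
where $G$ is smooth for $s_e$ of either sign, and $M=(M_\mu,M_A)$ is the linear map
$$(M_\mu\ell)_j=\sum_{e\in[v_0,v_j]}\ell_e\,a_j\wedge m_e,\qquad M_A\ell=\sum_{e\in\mathrm{cycle}}\ell_em_e .$$
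Here $[v_0,v_j]$ is a fixed path, and the cycle, if any, is oriented as $O_0$. Furthermore, $\pi^2\kappa$ tends to the sum of the integrals of $\re\omega_1\wedge\re\omega_2$ over the components of $\Sigma$.
\end{lemma}

{\bf Proof.} Normalize $\omega$ by its residues and one imaginary period: the vertical period in types (I) and (II), and the horizontal one in type (III). The generator of the dualizing sheaf has a nonzero period on this cycle, also in the limit. Hence $\omega$ depends analytically on $(y,s)$. On a neck it has the form
$$\omega=-m_q\,d\zeta/\zeta+dS(\zeta)+d\widetilde S(\zeta'),$$
with $S,\widetilde S$ holomorphic and analytic in the parameters. At the interior node $m_q$ is replaced by $m_q/2$. In both cases the integral of $\re\omega$ across the neck is $\ell_em_q$ plus a smooth function.

Now $\mu_j=\re\int_{p_0}^{p_j}a_j\wedge\omega$. In types (I) and (II), $A$ is the integral of $\re\omega$ around the core. In type (III), $A=m+\sum a_jx_j/L$ is smooth, since the $2\pi x_j/L$ are angular coordinates. This gives (\ref{G}). The last claim holds because on a neck $\re\omega_1\wedge\re\omega_2=O(|\zeta|+|\zeta'|)\,d\log|\zeta|\wedge d\arg\zeta$.
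\proofend

Suppose that $\mu$ tends to $b$ along a sequence in $X$ converging to $\Sigma$. Then $M\ell$ converges while all $\ell_e$ tend to $+\infty$. Consequently $\ker M$ contains a vector with positive entries, and
\begin{equation}\label{lim}
M\lambda+G(y,0)=(b,0)\qquad\text{for a unique }\lambda\in\R^{\Gamma^1}/\ker M .
\end{equation}
The left side is computed by the same integrals on the nodal surface: we drop the logarithmic divergences at the nodes and add $\lambda_em_e$ on crossing $e$. We denote it by $(\mu,A)$ as well.

Whenever $\ker M$ contains a positive vector, let $Y$ be the set of pairs $(y,\lambda)$ with $A=0$. A change of local coordinates at the nodes only shifts $\lambda$, so $Y$ and $\mu|_Y$ do not depend on these coordinates. Countably many charts cover all the sets $Y$.

\subsection{The boundary of $X$}

\begin{lemma}\label{comb}
At every point of $Y$ the following holds.

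(1) The map $(y,\lambda)\mapsto A$ is a submersion.

(2) In type {\rm (III)}, the vector of the interior node is zero.

(3) If all $m_e$ are nonzero, then some flat disc carries one of $p_1,\dots,p_n$.
\end{lemma}

{\bf Proof.} A positive vector $\ell\in\ker M$ defines a tropical curve $h:\Gamma\to\R^2$. Namely, $h(v_0)=0$, and $h$ increases by $\ell_em_e$ along $e$. We have $a_j\wedge h(v_j)=0$ for all $j$. The {\it moment} $m_e\wedge h$ is constant along an oriented edge, and the outgoing moments at a vertex sum to zero. Hence all separating edges have moment zero, and the edges of the cycle have a common moment.

{\it Case 1: the moment of the cycle is nonzero.} The vectors of the cycle span $\R^2$. Otherwise the cycle would lie on a line missing the origin; equal moments would force equal vectors, and the cycle could not close up. This gives (1). The vertex $v_0$ is not on the cycle, so it belongs to a tree attached along $O_1$. All vectors of this tree are multiples of $\nu$, and any leaf of it proves (3).

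{\it Case 2: all moments vanish.} Then every vertex $v$ with $h(v)\ne0$ is flat, its vectors being parallel to $h(v)$. We claim:
\begin{itemize}
\item[$(*)$] if an open ray from the origin contains the image of a vertex, then it contains $h(v_j)$ for some $j$ such that $a_j$ directs the ray.
\end{itemize}
Indeed, consider the vertices farthest from the origin on this ray. By connectedness, one of them has an edge pointing towards the origin. By balancing, it also has a vector pointing outwards, and this vector cannot belong to an edge.

Let $v$ be the vertex of the core nearest to $v_0$. The vectors on the path from $v$ to $v_0$ are sums of mobile $a_j$. If one of them were nonzero, $h(v)$ would be a negative multiple of $\nu$. By $(*)$, some $\nu_j$ would equal $-\nu$, contrary to (AQC). This proves (2) and shows that $h(v)=0$. If all $m_e$ are nonzero, some vertex lies off the origin, and $(*)$ gives (3).

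The real span of the vectors at $v$ contains a vector of parity $\alpha$. In type (II) this is a vector of the cycle; in the other types it is $m$, because $A=0$. Suppose the span were a line. By balancing, vectors at $v$ would point in both directions along it. By $(*)$, both primitive vectors of the line would occur among the $\nu_j$, again contrary to (AQC). So the vectors at $v$ span $\R^2$.

Each of them lies in the image of $dA$. For a node of the cycle, vary $\lambda_e$. For any other special point $q$ on the boundary, move $q$: as in (\ref{A}), this changes $A$ by a nonzero multiple of $m_q$. (In type (II), view the disc as a strip with the nodes of the cycle at its ends.) This proves (1).
\proofend

Put $k=\dim\ker M\ge1$. There are $n+1-|\Gamma^1|$ variables $y$, so $Y$ is a manifold of dimension $n-1-k$. Choose a positive integer vector $\ell^0\in\ker M$, take $\lambda$ in a complement of $\ker M$, and substitute
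\begin{equation}\label{r}
\ell=\lambda-\ell^0\log r,\qquad\text{that is,}\qquad|s_e|=r^{\ell^0_e}e^{-\lambda_e}.
\end{equation}
Then $(\mu,A)=M\lambda+G(y,s)$ is smooth in $(y,\lambda,r)$ up to $r=0$. By Lemma \ref{comb}(1), the equation $A=0$ defines a manifold with boundary $Y$. In particular, $\mu(Y)\subset B$. If $k=1$, then $(y,\lambda,r)$ are coordinates on $\cR$. In this case (\ref{r}) attaches $Y$ to $X$ as a boundary, to which $\mu$ extends smoothly.

\subsection{Proof of Theorem \ref{main}}\label{s-proof}

The constraints violating (G2) form a closed set. It lies in the union of the sets $\mu(Y)$, so it has measure zero. Over its complement $\mu$ is proper. Sard's theorem and Lemma \ref{jac}(1,2) now show that generic constraints form an open set of full measure. Over this set $\mu$ is a finite covering, and $W_1^\kappa$ is locally constant.

Join two generic constraints by a segment $J$. After a small generic translation, $J$ is transverse to $\mu$ on $X$ and on every $Y$. It also misses the codimension two subspaces
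\begin{equation}\label{avoid}
\{b_I=0,\ w_i=w_j\},\qquad|I|\ge3,\quad i\in I,\quad j\notin I,\quad\nu_i=\nu_j .
\end{equation}
Call a point of some $Y$ lying over $J$ an {\it end}. Since $\dim Y=n-1-k$, transversality implies that at an end $k=1$ and $\mu|_Y$ is an immersion.

Every divergent sequence in $\mu^{-1}(J)$ has a subsequence converging to an end in the coordinates (\ref{r}). So $X_\kappa\cap\mu^{-1}(J)$, with its ends attached, is a compact oriented one-manifold. The signed number of its boundary points is zero. By Lemmas \ref{jac} and \ref{sign}, it remains to show that the signs of the ends of quantum index $\kappa$ sum to zero. The sign of an end is the local intersection number of $J$ with $\mu|_Y$, where $Y$ has the boundary orientation.

\begin{lemma}\label{ends}
An end is not of type {\rm (III)}, and one of the following holds.
\begin{enumerate}
\item[(a)] Some flat disc has exactly three special points, and one of them is $p_j$ with $j\ge1$.
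\item[(b)] The surface is an annulus with one non-flat disc attached along $O_0$, and the vector of the node is zero.
\end{enumerate}
\end{lemma}

{\bf Proof.} Suppose $m_e=0$ for some edge. Then the coordinate vector of $e$ lies in $\ker M$. Since $\ker M$ is spanned by a positive vector, $e$ is the only edge. It is not an interior node, because $\mu|_Y$ would then be independent of $\phi$. By Lemma \ref{comb}(2), this excludes type (III) altogether. The edge is not in a cycle, as $\alpha\ne0$. It is not attached along $O_1$, as a nonempty sum of mobile vectors is nonzero. So either (b) holds, or the single disc is flat.

Together with Lemma \ref{comb}(3), this shows that, unless (b) holds, some flat disc $v$ carries a point $p_j$, $j\ge1$. At most one special point of $v$ has zero vector. There is no loop at $v$, since $M_A\ell^0=0$.

Suppose that $v$ has four or more special points, and vary its moduli. On $v$ the form $\omega$ takes values in one line. So the regularized values of a primitive of $\re\omega$ at the special points move along this line. Normalize the primitive to vanish at the special point with zero vector, if there is one. The motion at a point $p_i$, $i\ge1$, does not affect $\mu_i$, because $a_i$ is parallel to the line. The motion at a node with $m_e\ne0$ can be compensated by changing $\lambda_e$. We obtain a curve in $Y$ on which $\mu$ is constant. This is impossible, as $\mu|_Y$ is an immersion.
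\proofend

\begin{lemma}
For each $\kappa$, the signs of the ends of kind {\rm (a)} sum to zero, and so do the signs of the ends of kind {\rm (b)}.
\end{lemma}

{\bf Proof.} (a) Take the smallest possible $j$. Forgetting $p_j$ contracts its disc to another marked point or to a node. Choose plumbing coordinates for the surface without $p_j$, and complete them by the position of $p_j$. In the first case this position is $\zeta=s_e$, where $\zeta$ is a real local coordinate centered at the other marked point. In the second case it is the point $(\zeta,\zeta')=(s_e,s_{e'})$ of the neck $\zeta\zeta'=s_es_{e'}$.

Now move $p_j$ from $\zeta$ to $-\zeta$, keeping the annulus and all other marked points fixed. The point $p_j$ changes its oval only if the neck belongs to the cycle. In that case $a_j$ is parallel to $m_e\equiv\alpha$, so $j$ is mobile. Thus the reflection maps our orthant to another orthant of $\cR$.

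In the coordinate $\zeta$, the half $E_+$ is given by $\im\zeta\ge0$ or by $\im\zeta\le0$. So $\zeta\mapsto-\zeta$ reverses the orientation of $\partial E_+$, and the reflection reverses the orientation (\ref{orient}). On the other hand, it changes only the signs of $s_e$ and $s_{e'}$, and preserves $(y,\lambda,r)$. By (\ref{G}), the two orthants have the same functions $\mu$ and $A$ at $r=0$. They give the same manifold $Y$ with opposite orientations.

The quantum indices agree by Lemma \ref{exp}, since only the flat disc is changed and it contributes zero. We have paired the ends of kind (a) with opposite signs.

\smallskip
(b) Let $I$ be the set of indices on the disc $D$. Then $a_I=0$ and $|I|\ge3$. Let $q'\in\partial D$ and $q''\in O_0$ be the two branches of the node. The form $\omega$ is regular there. It integrates to maps $\Phi'$ of the disc and $\Phi''$ of the annulus, with $\Phi'(q')=\Phi''(q'')$.

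The Menelaus condition for $\Phi'$ gives $b_I=0$. By (\ref{avoid}), the closed curves $\Phi'(\partial D)$ and $\Phi''(O_0)$ meet only in the open positive quadrant. Fix $\Phi'$ and $\Phi''$. Every pair $(q',q'')$ with $\Phi'(q')=\Phi''(q'')$ defines an end over $b$, and all these ends have the same quantum index.

To compare their signs, identify $D$ with the upper half-plane, with marked points $t_i$, $i\in I$. Keep three of them, say $t_1,t_2,t_3$, fixed. The plumbing is $x_i=q''+s/(q'-t_i)$ with $s>0$. The Jacobian of $(x_i)_{i\in I}$ with respect to $q'',s,q'$ and the remaining $t_i$ is
$$-s^{|I|-2}(t_2-t_1)(t_3-t_1)(t_3-t_2)\prod_{i\in I}(q'-t_i)^{-2}.$$
Its sign does not depend on $(q',q'')$. At $s=0$ the function $A$ does not depend on $(q',q'')$ either. The map $\mu$ depends on this pair only through $\Log\Phi''(q'')-\Log\Phi'(q')$.

Hence, up to a common sign, the signs of these ends are the local intersection numbers of $\Phi'(\partial D)$ and $\Phi''(O_0)$. They sum to zero, because the closed quadrant is a disc.
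\proofend

This proves Theorem \ref{main}.

\begin{remark}
{\rm Case 1 in the proof of Lemma \ref{comb} does occur. Take plane sextics with all $k_j=1$ and $\alpha=(0,1)$. Take the cycle with vertices $(0,-2)$, $(4,4)$, $(0,1)$, $(-4,0)$ and vectors $(2,3)$, $(-4,-3)$, $(-4,-1)$, $(2,-1)$, and join $(0,1)$ to the origin. Here $w_0$ lies on the line through a mobile point $w_j$ and the opposite corner, and the limit curve contains the toric boundary. We do not find this wall in the list of \cite[Lemma 2.18]{IS1}. It is of kind (a).}
\end{remark}

\section{Tropical calculation of the invariants}\label{s4}

By Lemma \ref{sign}, the generating function of \cite[Definition 2.12]{IS1} is
\begin{equation}\label{gen}
{\mathfrak G}_1(\Delta,\alpha)=\sum_\kappa(-1)^{\cI+(\cA-\kappa)/4}\,W_1^\kappa(\Delta,b)\,q^\kappa=\sum_{\xi\in\mu^{-1}(b)}(-1)^{(n+\rho)/2}q^{\kappa}.
\end{equation}

Let ${\mathfrak T}(b)$ be the set of trivalent parameterized plane tropical curves of genus one and degree $\Delta$ that pass through the origin, have their ends on the lines $a_j\wedge x=b_j$, and have cycle vectors of parity $\alpha$. For a vertex $v$ with outgoing vectors $m,m',m''$, put $\cA_v=\frac12|m\wedge m'|$. Let $F$ be the set of vertices of the cycle whose attached tree has a non-mobile end; it is nonempty. Orient the cycle. Put $\sigma_v=1$ if it turns left at $v$, and $\sigma_v=-1$ if it turns right.

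\begin{theorem}[Itenberg--Shustin]\label{trop}
For $b$ outside a finite union of hyperplanes of $B$,
$${\mathfrak G}_1(\Delta,\alpha)=\sum_{T\in{\mathfrak T}(b)}\Big(\prod_{v\in F}\sigma_vq^{\sigma_v\cA_v}+\prod_{v\in F}(-\sigma_v)q^{-\sigma_v\cA_v}\Big)\prod_{v\notin F}\big(q^{\cA_v}-q^{-\cA_v}\big).$$
\end{theorem}

{\bf Proof.} (1) Only finitely many graphs $\Gamma$ with vectors occur. Choose $b$ with $b_I\ne0$ for all proper nonempty $I$. Require also that $b$ avoid every proper subspace of $B$ of the form $M_\mu(V\cap\ker M_A)$, where $V$ is a coordinate subspace. Suppose that $M\ell=(b,0)$ with $\ell\ge0$, and define $h:\Gamma\to\R^2$ as before, with a ray in direction $a_j$ at $v_j$.

These rays and the non-contracted separating edges lie on lines $a_I\wedge x=b_I$, which miss the origin. If the cycle were mapped onto a segment, this segment would lie on such a line too: subtract the moments of two of its edges with different vectors. Since $h(v_0)=0$, there is a cycle, it contains $v_0$, and $M_A$ has rank two.

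By the choice of $b$, the map $M_\mu:\ker M_A\to B$ is onto, so $|\Gamma^1|\ge n+1$. Hence $\Gamma$ is trivalent, $M$ is injective, and $\ell>0$. Injectivity excludes zero vectors on edges. It also excludes flat vertices other than $v_0$, since these could slide. Thus the solutions $(\Gamma,\ell)$ are exactly the curves of ${\mathfrak T}(b)$, and the right side of the formula is locally constant in $b$. So we may assume that $tb$ is generic for all positive integers $t$.

\smallskip
(2) Let $t\to\infty$. Dividing (\ref{G}) by $t$, we see that any limit $\Sigma$ of points of $\mu^{-1}(tb)$ has the graph of a curve $T\in{\mathfrak T}(b)$.

Conversely, take such a surface $\Sigma$, and let $\ell^T$ be the edge lengths of $T$. There are no moduli $y$. Omit the coordinate $\mu_n$, which the Menelaus condition determines, so that $M$ becomes invertible. The equation $(\mu,A)=(tb,0)$ reads
$$\ell=t\ell^T-M^{-1}G(s),\qquad|s_e|=e^{-\ell_e}.$$
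For $C$ large and then $t$ large, the right side is a contraction of $\{\ell_e\ge C\text{ for all }e\}$ into itself. So exactly one point of $\mu^{-1}(tb)$ lies near $\Sigma$.

\smallskip
(3) A surface $\Sigma$ with the graph of $T$ amounts to a cyclic order of the three special points at each vertex. Give each of the $n$ vertices $v\ne v_0$ the sign $+$ if this order lists its vectors counterclockwise, and the sign $-$ otherwise.

At a vertex of the cycle, the order decides on which oval the attached tree lies. The trees at $F$ must lie on $O_0$, and $p_0$ must lie on $O_1$. So the signs on $F$ are either all $\sigma_v$ or all $-\sigma_v$, and this choice fixes the order at $v_0$. The remaining signs are arbitrary.

The disc at a vertex of sign $\pm$ is a monomial image of half a line. It contributes $\pm\cA_v$ to $\kappa$, and its logarithmic Gauss map has degree $\mp1$. The disc at $v_0$ contributes zero to both. The degrees add up, because the limit of $\omega$ has no zeros, so that $[\omega_1:\omega_2]$ extends continuously to $\Sigma$. Hence $(n+\rho)/2$ is the number of negative vertices. Summing (\ref{gen}) over the allowed signs gives the formula.
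\proofend

\end{document}
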